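\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Cyclic modules with $\Sigma$-injective hulls]{On Rings whose Cyclic Modules have $\Sigma$-Injective Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simple left and right B\'ezout domains over which every
finitely generated module has a $\Sigma$-injective hull, and which
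contain a chain of principal right ideals of any prescribed order
type. This gives a negative answer to Faith's question whether a ring
is right noetherian when its cyclic right modules have
$\Sigma$-injective hulls. The examples can be chosen countable and
without Krull dimension, or with right ideals that need arbitrarily
many generators. We also prove that the answer is positive for rings
with a polynomial identity.
\end{abstract}

\maketitle

\section{Introduction.}

An injective right module $E$ over a ring $R$ is called
\emph{$\Sigma$-injective} when all direct sums of copies of $E$ are
injective. By a theorem of Faith \cite{F1}, this happens if and only
if $R$ has the ascending chain condition on the annihilators of
subsets of $E$. Such a module is a direct sum of indecomposable
injectives \cite{Cai}, and $R$ is right noetherian precisely when all
its injective right modules are $\Sigma$-injective (see \cite{FW}).

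Many properties of a ring can be tested on its cyclic modules (see
\cite{JST}), and it is natural to ask whether this is one of them.
Faith \cite{F2} called a ring \emph{right CSI} if the injective hull
of each cyclic right module is $\Sigma$-injective, and he asked
whether every right CSI ring is right noetherian. He obtained a
positive answer for a long list of rings. It includes commutative
rings, rings with finitely many simple right modules, and rings that
are von Neumann regular or right Kasch modulo the Jacobson radical.
He also showed that the answer is positive if the hypothesis is
extended to the countably generated semisimple modules. As far as we
know, the general question has remained open.

Over a right CSI ring all cyclic modules have finite Goldie dimension,
and no simple module occurs in infinitely many factors of an ascending
chain of right ideals. These two restrictions work against each other.
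The second forces an infinite ascending chain to involve infinitely
many different simple modules, while the first forbids splitting them
off as a direct sum. Non-noetherian valuation domains, for instance,
satisfy the first restriction and violate the second.

In this paper we show that both restrictions can be met. For every
totally ordered set $I$ we construct a simple left and right B\'ezout
domain, CSI on both sides, with a chain of principal right ideals of
type $I$ (Theorem \ref{main}). Thus Faith's question has a negative
answer, and a countable CSI domain need not even have Krull dimension
(Corollary \ref{faith}). The ring consists of those noncommutative
rational functions whose values on large generic matrices are integral
for a certain cone of valuations. The main point is that the value of
the determinant of such a function is linear on this cone (Lemma
\ref{linear}). Valuations in the interior of the cone then bound
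Goldie dimensions, and those on its edges bound chains of
annihilators.

Some of our tools have a long history. The use of ultraproducts of
division algebras to study rational functions goes back to Amitsur
\cite{A}. The way in which we obtain the B\'ezout property is a matrix
version of the classical construction of Kronecker function rings
\cite[\S 32]{G}. The behaviour of determinants on generic matrices of
growing size, including the comparison of sizes through block diagonal
matrices, was studied by Helton, Klep and Vol\v{c}i\v{c}
\cite{HKV1,HKV2}; see also \cite{Ra} for a related theory of divisors.
Lemma \ref{linear} is in the spirit of that work, although its proof
does not depend on it.

Section 3 contains positive results. We extend Faith's theorem for
commutative rings to all rings with a polynomial identity (Theorem
\ref{PI}). We also bound the number of generators of the right ideals
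of a right CSI ring by the number of its simple modules, and we use our
examples to show that the bound is reached at every infinite regular
cardinal. Two questions that remain are stated in Section 4.

Rings have an identity, and modules are unital right modules unless
we say otherwise. We write $E(X)$ for the injective hull of a module
$X$, $\Gdim(X)$ for its Goldie dimension and $\ann(Y)$ for the
annihilator in the ring of a subset $Y\subseteq X$. A \emph{subfactor}
of $X$ is a quotient of a submodule of $X$. A domain is right B\'ezout
if its finitely generated right ideals are principal; it is then a
right Ore domain. Our general references are \cite{AF,Co,MR}.

\section{Main Results.}

Fix an infinite field $k$ and a non-empty totally ordered set $I$. We
use a letter $g_i$ for each $i\in I$, together with a countably
infinite set of further letters that we call \emph{auxiliary}. For
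$N\geq 1$, let $K_N$ be the field of rational functions over $k$ in
commuting indeterminates $x_{pq}$, where $x$ is a letter and
$1\leq p,q\leq N$. Let $x_N$ be the generic matrix $(x_{pq})$. By a
theorem of Amitsur, $k$ and the matrices $x_N$ lie in a division
subring $D_N$ of $M_N(K_N)$ (see \cite[\S 3.2]{Ro}).

Choose a non-principal ultrafilter on the set of factorials
$\{s! : s\geq 1\}$. A statement holds for \emph{almost all} $N$ if it
holds on a member of this ultrafilter. The ultraproduct of the $D_N$
is a division ring, and we identify each letter $x$ with the class of
$(x_N)_N$. Let $Q$ be the division subring generated by $k$ and the
letters. We write $(a_N)_N$ for a representative of $a\in Q$. Each $a$
\emph{can be written} with a finite set of letters, meaning that it
lies in the division subring generated by them and $k$. For almost all
$N$, the entries of $a_N$ then involve only the indeterminates of
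those letters.

A \emph{weight} is a map $\gamma:I\to[0,\infty)$ such that
$\gamma(i)\geq\gamma(j)$ whenever $i\leq j$. A \emph{cut} is a weight
with values in $\{0,1\}$. The set $\cC$ of all cuts is closed in
$\{0,1\}^I$, so it is a compact space. Given a finite subset
$J=\{i_1>\dots>i_n\}$ of $I$, let $\chi_j$ be the cut that takes the
value $1$ exactly on $\{i : i\leq i_j\}$. Every cut agrees on $J$ with
$0$ or with one of the $\chi_j$, and every weight satisfies
\begin{equation}\label{decomp}
\gamma|_J=\sum_{j=1}^n\delta_j\,\chi_j|_J ,
\end{equation}
where $\delta_1=\gamma(i_1)\geq 0$ and
$\delta_j=\gamma(i_j)-\gamma(i_{j-1})\geq 0$ for $j>1$.

A weight $\gamma$ determines a valuation $v_\gamma$ on each $K_N$, as
follows. The indeterminates in the first row of $(g_i)_N$ get the
value $\gamma(i)$, and all other indeterminates get the value $0$. The
value of a non-zero polynomial is the least value of its monomials. We
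denote by $\cO_\gamma$ the valuation ring of $v_\gamma$ and by
$\Lambda_\gamma=\cO_\gamma^N$ the module of columns. The size $N$ will
be clear from the context.

The whole construction rests on the following lemma.

\begin{lemma}\label{linear}
For every non-zero $a\in Q$ there are integers $n_i(a)$, $i\in I$,
only finitely many of them non-zero, such that, for almost all $N$,
\[
v_\gamma(\det a_N)=\sum_{i\in I}n_i(a)\gamma(i)
\quad\text{for every weight }\gamma .
\]
\end{lemma}

\begin{proof}
Consider the elements of $Q$ of the form $uA^{-1}u'$, where $u$ is a
row, $u'$ a column and $A$ a square matrix over the free $k$-algebra
on the letters, and $A$ is invertible over $Q$. They form a subring
that contains $k$ and the letters (see \cite[Chapter 7]{Co}). If
$a=uA^{-1}u'\neq 0$, then
$A'=\left(\begin{smallmatrix}A&u'\\u&0\end{smallmatrix}\right)$ is
invertible over $Q$, and $-a^{-1}$ is an entry of its inverse. So this
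subring is all of $Q$. Moreover,
$\det A'_N=\pm\det A_N\det a_N$ for almost all $N$, where $A_N$
denotes the evaluation of $A$ at the generic matrices. It is therefore
enough to prove the assertion for the polynomials $P_N=\det A_N$,
where $A$ is a square matrix over the free algebra and $P_N\neq 0$ for
almost all $N$.

Put $\varphi_N(\gamma)=v_\gamma(P_N)$. Let
$J=\{i_1>\dots>i_n\}$ be a non-empty set containing the indices of the
$g_i$ that occur in $A$, and use the notation of \eqref{decomp}. If we
set equal to zero all indeterminates outside the $q$ diagonal blocks
of size $N$, then $P_{qN}$ becomes a product of $q$ copies of $P_N$ in
disjoint sets of indeterminates. Only the first copy can contain
indeterminates of positive value. As this substitution just deletes
monomials,
\begin{equation}\label{monotone}
\varphi_{qN}(\gamma)\leq\varphi_N(\gamma).
\end{equation}
Hence the non-negative integers $\varphi_{s!}(\chi_j)$ are eventually
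constant. Fix a factorial $N$ with $P_N\neq 0$, and integers $m_j$,
such that $\varphi_{N'}(\chi_j)=m_j$ for all $j$ and all factorials
$N'\geq N$. Applying \eqref{decomp} to each monomial of $P_{N'}$, we
get $\varphi_{N'}(\gamma)\geq\sum_j\delta_jm_j$. We claim that, for
$M=nN$,
\begin{equation}\label{claim}
\varphi_M(\gamma)\leq\sum_j\delta_jm_j .
\end{equation}
This will finish the proof. Indeed, by \eqref{monotone}, it gives
$\varphi_{N'}(\gamma)=\sum_j\delta_jm_j$ for every $\gamma$ and every
factorial $N'$ divisible by $M$, and this sum is an integral linear
combination of the $\gamma(i_j)$.

Both sides of \eqref{claim} are continuous in the $\delta_j$, so we
may assume that all $\delta_j>0$. Take new indeterminates
$t_1,\dots,t_n$ and new generic matrices $Z_1,\dots,Z_n$,
$B_1,\dots,B_n$ of size $M$. Write $T(t)=\diag(t,1,\dots,1)$ and
\[
G_l=Z_1T(t_1)Z_2T(t_2)\cdots Z_lT(t_l)B_l\qquad(1\leq l\leq n).
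\]
Let $H$ be the polynomial obtained from $P_M$ by substituting $G_l$
for $(g_{i_l})_M$. Let $w$ be the valuation, again defined by the
least value of a monomial, in which $t_j$ has value $\delta_j$ and
every other indeterminate has value $0$. We will show that
$\varphi_M(\gamma)\leq w(H)\leq\sum_j\delta_jm_j$.

For the second inequality, let $\Pi_j$ be the permutation matrix that
exchanges the coordinates $1$ and $(j-1)N+1$, so that $\Pi_1=1$.
Specialize $Z_1$ to $1$, $Z_j$ to $\Pi_{j-1}\Pi_j$ for $j>1$, and
$B_l$ to $\Pi_lB'_l$, where $B'_l$ is a generic block diagonal matrix
with $n$ blocks of size $N$. Specialize the matrices of the auxiliary
letters to generic block diagonal matrices as well. Then $G_l$ becomes
$B'_l$ with the first row of its $j$-th block multiplied by $t_j$, for
each $j\leq l$. Thus $H$ becomes a product of $n$ copies of $P_N$,
where in the $j$-th copy the first rows of the $g_{i_l}$ with
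$l\geq j$ have been multiplied by $t_j$. The lowest power of $t_j$ in
that copy has exponent $\varphi_N(\chi_j)=m_j$. So the coefficient of
$t_1^{m_1}\cdots t_n^{m_n}$ in $H$ is non-zero, and
$w(H)\leq\sum_j\delta_jm_j$.

For the first inequality, let $\cO$ be the valuation ring of $w$. The
matrices $Z_j$ and $B_l$ are invertible over $\cO$, so
$w(\det G_l)=\gamma(i_l)$. When all the $t_j$ are set equal to zero,
$G_n$ still has rank $M-1$, as one sees by specializing the $Z_j$ and
$B_n$ to the identity. Hence some row $\lambda$ of the adjugate of
$G_n$ contains a unit of $\cO$, and $\lambda$ is the first row of a
matrix $C\in GL_M(\cO)$. The entries of $\lambda G_n$ have value at
least $\gamma(i_n)$. Now $G_n=G_lW_l$ with $W_l\in M_M(\cO)$ and
$w(\det W_l)=\gamma(i_n)-\gamma(i_l)$. By Cramer's rule, the entries of
$\lambda G_l=\lambda G_nW_l^{-1}$ have value at least $\gamma(i_l)$.
The same is then true of the first row of $CG_lC^{-1}$. Conjugating by
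$C$ all the matrices substituted into $A$ does not change the
determinant $H$, and it keeps their entries in $\cO$. After this
conjugation, each indeterminate of $P_M$ has been replaced by an
element whose $w$-value is at least its $v_\gamma$-value. Therefore
$w(H)\geq\varphi_M(\gamma)$.
\end{proof}

For $0\neq a\in Q$ we set $d_\gamma(a)=\sum_in_i(a)\gamma(i)$. Then
$d_\gamma(ab)=d_\gamma(a)+d_\gamma(b)$, and $\chi\mapsto d_\chi(a)$ is a
locally constant map $\cC\to\mathbb{Z}$. If $n_i(a)=0$ for all $i$
outside a finite set $J$, then \eqref{decomp} gives
\begin{equation}\label{dlinear}
d_\gamma(a)=\sum_j\delta_j\,d_{\chi_j}(a).
\end{equation}

The auxiliary letters will be used through the following observation.
Fix some of them, let $K'\subseteq K_N$ be the subfield generated over
$k$ by the indeterminates of all the other letters, and put
$\cO'=\cO_\gamma\cap K'$. The value of a polynomial over $K'$ in the
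indeterminates of the fixed letters is the least value of its
coefficients. Consequently:
\begin{itemize}
\item[$(*)$] if such a polynomial has its coefficients in $\cO'$, and
its evaluation at some point with coordinates in $\cO'$ is a unit of
$\cO'$, then the polynomial is a unit of $\cO_\gamma$.
\end{itemize}

\begin{lemma}\label{generic}
Let $a,b\in Q$ with $a\neq 0$, and let $y,z$ be distinct auxiliary
letters such that $a$ and $b$ can be written without them. Then
$c=ay+bz$ is non-zero and, for almost all $N$,
\[
c_N\Lambda_\gamma=a_N\Lambda_\gamma+b_N\Lambda_\gamma
\quad\text{for every weight }\gamma .
\]
The analogous statement for rows holds with $ya+zb$ in place of $c$.
\end{lemma}

\begin{proof}
Define $K'$ and $\cO'$ as above for the letters $y,z$. For almost all
$N$, the matrices $a_N,b_N$ have their entries in $K'$ and $a_N$ is
invertible. Fix such an $N$ and a weight $\gamma$. As $\cO'$ is a
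valuation ring, the columns of $a_N$ and $b_N$ span a free
$\cO'$-module of rank $N$. Let $h\in GL_N(K')$ have a basis of this
module as its columns. Then $a_N=ha'$ and $b_N=hb'$ with
$a',b'\in M_N(\cO')$, and $a'Y+b'Z=1$ for some $Y,Z\in M_N(\cO')$. By
$(*)$, $\det(a'y_N+b'z_N)$ is a unit of $\cO_\gamma$. Hence
$c_N\Lambda_\gamma=h\Lambda_\gamma
=a_N\Lambda_\gamma+b_N\Lambda_\gamma$. For rows, transpose the
argument.
\end{proof}

We can now define our ring. For the rest of this section,
\[
R=\{a\in Q : \text{for almost all $N$, }
a_N\in M_N(\cO_\gamma)\text{ for every weight }\gamma\}.
\]
It is a $k$-subalgebra of $Q$ that contains all the letters, and
$d_\gamma(a)\geq 0$ for $0\neq a\in R$.

\begin{proposition}\label{bezout}
The ring $R$ has the following properties.
\begin{enumerate}
\item A non-zero $a\in R$ is a unit if and only if $d_\chi(a)=0$ for
every cut $\chi$.
\item $R$ is a left and right B\'ezout domain.
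\item $R$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The condition is clearly necessary. If it holds, then
$d_\gamma(a)=0$ for every weight, by \eqref{dlinear}. By Lemma
\ref{linear}, for almost all $N$ we have $a_N\in GL_N(\cO_\gamma)$ for
every $\gamma$. Thus $a^{-1}\in R$.

(2) Given non-zero $a,b\in R$, take $c=ay+bz\in aR+bR$ as in Lemma
\ref{generic}. The lemma shows that $c^{-1}a$ and $c^{-1}b$ lie in $R$.
So $aR+bR=cR$. In the same way, $Ra+Rb=R(ya+zb)$.

(3) Let $0\neq a\in R$, and choose an auxiliary letter $y$ such that
$a$ can be written without it. Write $aR+yaR=cR$. Since $c\in RaR$, it
is enough to check that $d_\chi(c)=0$ for every cut $\chi$. Define
$\cO'$ for the letter $y$ and the weight $\chi$. For almost all $N$,
the matrix $a_N$ has its entries in $\cO'$, and its reduction modulo
the maximal ideal has rank at least $N-d_\chi(a)\geq N/2$. So there is
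a $Y\in M_N(\cO')$ for which some $N\times N$ minor of $(a_N,\,Ya_N)$
is a unit. By $(*)$, the same minor of $(a_N,\,y_Na_N)$ is a unit of
$\cO_\chi$. Hence
$c_N\Lambda_\chi=a_N\Lambda_\chi+y_Na_N\Lambda_\chi=\Lambda_\chi$ for
almost all $N$, and $d_\chi(c)=0$.
\end{proof}

Our next result bounds the Goldie dimension of the cyclic modules. The
idea is that finitely many principal right ideals can always be
separated by a single valuation, and this valuation can be prescribed
in advance on the letters of a given element.

\begin{theorem}\label{breadth}
For every non-zero $a\in R$ there is an integer $r$ with the following
property. Given $b_1,\dots,b_s\in R$, there is a set
$F\subseteq\{1,\dots,s\}$ with $|F|\leq r$ such that
\[
aR+\sum_{l=1}^sb_lR=aR+\sum_{l\in F}b_lR .
\]
For $a=g_i$ one can take $r=1$.
\end{theorem}

\begin{proof}
Choose a finite set $J_0\subseteq I$ such that $a$ can be written with
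the $g_i$, $i\in J_0$, and auxiliary letters. Consider the weight
$\gamma_0(i)=|\{j\in J_0 : j\geq i\}|$ and put $r=d_{\gamma_0}(a)$. For
$a=g_i$ and $J_0=\{i\}$ this gives $r=1$.

Let $\gamma$ be any weight that agrees with $\gamma_0$ on $J_0$. On the
subfield of $K_N$ generated by the indeterminates of the letters just
mentioned, $v_\gamma$ agrees with $v_{\gamma_0}$ and takes integer
values. For almost all $N$, the Smith normal form of $a_N$ over the
valuation ring of this subfield has at most $r$ diagonal entries that
are not units. Hence $\Lambda_\gamma/a_N\Lambda_\gamma$ is generated by
$r$ elements.

Now take $b_1,\dots,b_s$. For each $F\subseteq\{1,\dots,s\}$, write
$aR+\sum_{l\in F}b_lR=c_FR$, and let $c=c_{\{1,\dots,s\}}$. Then
$c_F=cu_F$ with $0\neq u_F\in R$. Let $J\supseteq J_0$ be a finite set
outside which all the integers $n_i(u_F)$ vanish. The restriction of
$\gamma_0$ to $J_0$ is positive and strictly decreasing. So there is a
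real-valued weight $\gamma$ that agrees with it on $J_0$ and is
positive and strictly decreasing on $J$. For this weight all the
$\delta_j$ in \eqref{dlinear} are positive. By Proposition
\ref{bezout}(1), $u_F$ is a unit as soon as $d_\gamma(u_F)=0$.

For almost all $N$, the module $\Lambda_\gamma/a_N\Lambda_\gamma$ is
generated by $r$ elements and, for every $F$,
\begin{gather*}
(c_F)_N\Lambda_\gamma
=a_N\Lambda_\gamma+\sum_{l\in F}(b_l)_N\Lambda_\gamma
\subseteq\Lambda_\gamma,\\
v_\gamma(\det(c_F)_N)-v_\gamma(\det c_N)=d_\gamma(u_F).
\end{gather*}
Fix one such $N$. Over a valuation domain, a finitely generated
submodule of a module with $r$ generators again has $r$ generators,
because finitely generated submodules of a free module of rank $r$ are
free of rank at most $r$. This applies to
$c_N\Lambda_\gamma/a_N\Lambda_\gamma$, which is the sum of the images
of the modules $(b_l)_N\Lambda_\gamma$. By Nakayama's Lemma, it is the
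sum of at most $r$ of these images. So
$(c_F)_N\Lambda_\gamma=c_N\Lambda_\gamma$ for some $F$ with
$|F|\leq r$. Then $d_\gamma(u_F)=0$, and $c_FR=cR$.
\end{proof}

\begin{corollary}\label{qfd}
Every finitely generated $R$-module has finite Goldie dimension.
Moreover, the modules $R/g_iR$ are uniserial.
\end{corollary}

\begin{proof}
The module $R_R$ is uniform, since $R$ is a right Ore domain. Suppose
that a right ideal $\fa$ contains an element $a\neq 0$, and take $r$
as in Theorem \ref{breadth}. Among any $r+1$ elements of $R/\fa$, one
lies in the submodule generated by the others. So $\Gdim(R/\fa)\leq r$.
Every finitely generated module has a finite filtration with cyclic
factors, and finiteness of the Goldie dimension is preserved by
extensions. Finally, the case $r=1$ says that any two cyclic
submodules of $R/g_iR$ are comparable.
\end{proof}

We turn to injective modules. For a cut $\chi$, let $L_\chi$ be the
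ultraproduct of the modules $\Lambda_\chi$ as $N$ varies. It is a
bimodule, with $R$ acting on the left and the ultraproduct of the
rings $\cO_\chi$ acting on the right. Lengths will refer to this right
action. For a right $R$-module $X$, put
\[
\supp X=\{\chi\in\cC : X\otimes_RL_\chi\neq 0\}.
\]

\begin{lemma}\label{support}
The following statements hold.
\begin{enumerate}
\item Each $L_\chi$ is a flat left $R$-module, and $L_\chi/aL_\chi$ has
length $d_\chi(a)$ for every non-zero $a\in R$.
\item If $\fa$ is a right ideal with $0\neq\fa\neq R$, then
$\supp(R/\fa)$ is a non-empty closed subset of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Non-zero elements of $R$ act injectively on $L_\chi$. As finitely
generated right ideals are principal, this implies flatness. If
$\chi\neq 0$, then $\cO_\chi$ is a discrete valuation ring with value
group $\mathbb{Z}$. So $\Lambda_\chi/a_N\Lambda_\chi$ has length
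$v_\chi(\det a_N)=d_\chi(a)$ for almost all $N$. The ultraproduct has
the same length, since forming ultraproducts is exact and takes simple
modules to simple modules. If $\chi=0$, then $\cO_\chi=K_N$ and both
numbers are zero.

(2) Let $\chi$ be a cut. The submodules $bL_\chi$, for
$0\neq b\in\fa$, form a directed family with union $\fa L_\chi$. They
have finite colength, so one of them equals $\fa L_\chi$. As
$(R/\fa)\otimes_RL_\chi\cong L_\chi/\fa L_\chi$, we obtain
\[
\supp(R/\fa)=\bigcap_{0\neq b\in\fa}U(b),\qquad
U(b)=\{\chi : d_\chi(b)>0\}.
\]
Each $U(b)$ is closed, and it is non-empty by Proposition
\ref{bezout}(1). If $bR+b'R=cR$, then $U(c)\subseteq U(b)\cap U(b')$.
The compactness of $\cC$ gives the result.
\end{proof}

\begin{theorem}\label{sigma}
Every indecomposable injective $R$-module is $\Sigma$-injective.
\end{theorem}

\begin{proof}
Let $E$ be an indecomposable injective module that is not
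$\Sigma$-injective. By Faith's criterion \cite{F1}, there is a chain
$0\neq\fa_1\subsetneq\fa_2\subsetneq\cdots$ of annihilators of subsets
of $E$. For each $n$, choose $\xi_n\in E$ with $\xi_n\fa_n=0$ and
$\xi_n\fa_{n+1}\neq 0$.

Since $R$ is a right Ore domain, the elements of $E$ with non-zero
annihilator form a submodule $E_0$. It contains all the $\xi_n$, and
it is uniform. By Lemma \ref{support}(2), the sets $\supp(\xi R)$, for
$0\neq\xi\in E_0$, are closed and non-empty. Any finitely many of the
modules $\xi R$ contain a common non-zero cyclic submodule and, by
flatness, its support is contained in all of theirs. Hence there is a
cut $\chi$ that belongs to all these sets. Using flatness again,
$X\otimes_RL_\chi\neq 0$ for every non-zero submodule $X$ of $E_0$.

Now $\fa_{n+1}/\fa_n$ maps onto the non-zero submodule
$\xi_n\fa_{n+1}$ of $E_0$. Therefore
\[
\fa_{n+1}L_\chi/\fa_nL_\chi\cong(\fa_{n+1}/\fa_n)\otimes_RL_\chi\neq 0
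\]
for every $n$. If $0\neq a\in\fa_1$, this gives an infinite strictly
ascending chain in $L_\chi/aL_\chi$, contrary to Lemma
\ref{support}(1).
\end{proof}

It remains to find $I$ among the right ideals of $R$. We do this in
the next theorem, which also collects what has been proved.

\begin{theorem}\label{main}
Let $k$ be an infinite field and $I$ a non-empty totally ordered set.
There is a $k$-algebra $R$ of cardinality $\max\{|k|,|I|\}$, with
non-zero elements $g_i$, $i\in I$, such that:
\begin{enumerate}
\item $R$ is a simple left and right B\'ezout domain.
\item The injective hull of every finitely generated left or right
$R$-module is $\Sigma$-injective.
\item If $i<j$, then $g_iR\subsetneq g_jR$, and the finitely generated
right ideals between these two are exactly the $g_lR$ with
$i\leq l\leq j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $R$ defined above has the stated cardinality, and (1) is in
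Proposition \ref{bezout}.

(2) By Corollary \ref{qfd}, the injective hull of a finitely generated
right module is a finite direct sum of indecomposable injectives. It
is $\Sigma$-injective by Theorem \ref{sigma}. The definitions of $R$
and $d_\gamma$ do not involve a choice of side, and Proposition
\ref{bezout} holds on both sides. So the proofs of Theorem
\ref{breadth}, Corollary \ref{qfd}, Lemma \ref{support} and Theorem
\ref{sigma} apply to left modules, with rows in place of columns.

(3) Each monomial of $\det(g_i)_N$ contains exactly one entry of the
first row. Thus $d_\gamma(g_i)=\gamma(i)$, and dividing the first row
of $(g_i)_N$ by its first entry produces a matrix in
$GL_N(\cO_\gamma)$. It follows that $(g_i)_N\Lambda_\gamma$ consists
of the columns in $\Lambda_\gamma$ whose first entry has value at
least $\gamma(i)$. Hence $g_j^{-1}g_i\in R$ for $i<j$. This element is
not a unit, because some cut takes the value $1$ at $i$ and $0$ at $j$.

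Suppose that $g_iR\subseteq bR\subseteq g_jR$. Let $J$ be a finite set
that contains $i$ and $j$, and outside which the $n_l(b)$ vanish. As
$R/g_iR$ is uniserial, there are consecutive elements $l<l'$ of $J$,
with $i\leq l<l'\leq j$, such that $g_lR\subseteq bR\subseteq g_{l'}R$.
Then $\chi(l')\leq d_\chi(b)\leq\chi(l)$ for every cut $\chi$. All the
cuts with $\chi(l)\neq\chi(l')$ have the same restriction to $J$, so
$d_\chi(b)$ takes the same value on all of them. Therefore either
$d_\chi(b)=\chi(l)$ for every $\chi$, or $d_\chi(b)=\chi(l')$ for every
$\chi$. By Proposition \ref{bezout}(1), $bR=g_lR$ or $bR=g_{l'}R$.
\end{proof}

The answer to the question of Faith \cite{F2} is now a special case.

\begin{corollary}\label{faith}
There is a countable simple left and right B\'ezout domain that is
left and right CSI, but has neither left nor right Krull dimension. In
particular, it is neither left nor right noetherian.
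\end{corollary}

\begin{proof}
Take $k=\mathbb{Q}$ and $I=\mathbb{Q}$ in Theorem \ref{main}. The
$g_iR$ form a densely ordered chain of right ideals. For $j>0$, put
$h_j=g_j^{-1}g_0\in R$. If $j<j'$, then $h_{j'}=(g_{j'}^{-1}g_j)h_j$,
so $Rh_{j'}\subsetneq Rh_j$. Thus there is also a densely ordered
chain of left ideals. A module with such a chain of submodules has no
Krull dimension (see \cite[Chapter 6]{MR}).
\end{proof}

\section{Additional results.}

From now on $R$ denotes an arbitrary ring. The construction of the
previous section used matrices of unbounded size, and we are going to
see that no counterexample satisfies a polynomial identity. We first
record a form of Faith's criterion that is convenient for this
purpose.

\begin{lemma}\label{multiplicity}
Let $S$ be a simple $R$-module such that $E(S)$ is $\Sigma$-injective.
No subfactor of $R_R$ contains an infinite chain
$X_1\subseteq X_2\subseteq\cdots$ such that $S$ is a subfactor of every
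$X_{n+1}/X_n$.
\end{lemma}

\begin{proof}
Such a chain would lift to a chain of right ideals $\fa_n$ with the
same factors. Let $\fb_n\supseteq\fa_n$ be the annihilator of
$\{\xi\in E(S) : \xi\fa_n=0\}$. By injectivity, there is a
homomorphism $R/\fa_n\to E(S)$ that does not vanish on
$\fa_{n+1}/\fa_n$. So $\fa_{n+1}\not\subseteq\fb_n$, and the $\fb_n$
form a strictly ascending chain. This contradicts \cite{F1}.
\end{proof}

By a PI ring we mean a ring that satisfies a monic polynomial identity
with integer coefficients. We will use two standard facts about these
rings (see \cite[Chapter 13]{MR}). A primitive PI ring is simple
artinian, and every non-zero ideal of a prime PI ring contains a
non-zero central element.

\begin{theorem}\label{PI}
Every right CSI PI ring is right noetherian.
\end{theorem}

\begin{proof}
Let $R$ be such a ring. The injective hull of a cyclic module is a
direct sum of indecomposable injectives \cite{Cai}, and the sum is
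finite because it has an essential cyclic submodule. So every cyclic
module has finite Goldie dimension. By a theorem of Camillo
\cite{Cam}, every right ideal $\fa$ then contains a finitely generated
right ideal $\fb$ such that $\fa/\fb$ has no maximal submodule. It is
therefore enough to show that every non-zero subfactor $X$ of $R_R$
has a maximal submodule.

We first check that $R$ has the ascending chain condition on prime
ideals. Suppose that $P_1\subsetneq P_2\subsetneq\cdots$ are prime,
and let $S$ be a simple module annihilated by their union. The ideal
$P_{n+1}/P_n$ contains a non-zero central element of $R/P_n$, which is
regular. So it contains a copy of the module $R/P_n$, and it has $S$
as a subfactor. This contradicts Lemma \ref{multiplicity}.

Next we claim that, for every non-zero quotient $Y$ of $X$, there is a
prime ideal $P\supseteq\ann(Y)$ with $XP\neq X$. Indeed, $Y$ has a
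non-zero quotient $Z$ contained in $E(S)$ for some simple module $S$.
Put $\bar R=R/\ann(Z)$. The right annihilator in $\bar R$ of a subset
$B$ is the annihilator of the subset $ZB$ of $E(S)$. So $\bar R$ has
the ascending chain condition on right annihilators. It also has
finite right Goldie dimension. Nil subrings of right Goldie rings are
nilpotent \cite{La}, so the prime radical of $\bar R$ is nilpotent.
The factor ring by this radical is semiprime and has finite right
Goldie dimension. Hence it has finitely many minimal primes (see
\cite[\S 2.2]{MR}). It follows that $Z$ is annihilated by a finite
product of prime ideals containing $\ann(Z)$. One of these primes $P$
satisfies $ZP\neq Z$, and the claim follows.

We can thus choose $P$ maximal among the prime ideals with $XP\neq X$.
Let $Z$ be a non-zero quotient of $X/XP$ with
$S\subseteq Z\subseteq E(S)$ for some simple module $S$, and let $c$
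be a non-zero central element of $R/P$. Then $Zc=Z$, since otherwise
the claim, applied to $Z/Zc$, would contradict the choice of $P$. So
$c$ acts on $Z$ as a surjective endomorphism. If $Z_n$ denotes the
kernel of $c^n$, then $Z_{n+1}/Z_n\cong Z_1$ for all $n$. A non-zero
$Z_1$ would contain $S$, so $Z_1=0$ by Lemma \ref{multiplicity}.

Thus no non-zero central element of $R/P$ annihilates $S$, and $S$ is
a faithful $R/P$-module. Hence $R/P$ is simple artinian. The non-zero
module $X/XP$ is then semisimple, and so $X$ has a maximal submodule.
\end{proof}

Without a polynomial identity, what remains of the noetherian
condition is a cardinal bound. For right CSI rings, the case
$\kappa=\aleph_0$ of the next proposition is Faith's theorem on rings
with finitely many simple modules \cite{F2}.

\begin{proposition}\label{cardinal}
Let $\kappa$ be an infinite cardinal. Suppose that $R$ has fewer than
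$\kappa$ simple modules up to isomorphism, and that their injective
hulls are $\Sigma$-injective. Then every right ideal of $R$ is
generated by fewer than $\kappa$ elements.
\end{proposition}

\begin{proof}
Otherwise, adjoining one generator at a time, we obtain a strictly
ascending chain of right ideals $(\fa_\alpha)_{\alpha<\kappa}$. Choose
a simple subfactor of each $\fa_{\alpha+1}/\fa_\alpha$. Some
isomorphism class is chosen infinitely often, contrary to Lemma
\ref{multiplicity}.
\end{proof}

So $\kappa$ generators are enough when a right CSI ring has $\kappa$
simple modules. The rings of Section 2 show that they may be needed.

\begin{corollary}\label{sharp}
For every infinite regular cardinal $\kappa$ there is a simple left and
right B\'ezout domain, CSI on both sides, that has exactly $\kappa$
simple right modules up to isomorphism and a right ideal that cannot
be generated by fewer than $\kappa$ elements.
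\end{corollary}

\begin{proof}
Let $R$ be the ring of Theorem \ref{main} for $k=\mathbb{Q}$ and
$I=\kappa$. As $\kappa$ is regular, the right ideal $\bigcup_ig_iR$
needs $\kappa$ generators. By Proposition \ref{cardinal}, there are at
least $\kappa$ simple modules.

Since $R$ is not a division ring, each simple module is a quotient of
$R/aR$ for some $a\neq 0$. By Lemma \ref{support}(2), its support
contains some cut $\chi$. There are only $\kappa$ pairs $(a,\chi)$. If
$S_1,\dots,S_m$ are pairwise non-isomorphic and belong to the same
pair, then $R/aR$ maps onto their direct sum. Tensoring with $L_\chi$
gives $m\leq d_\chi(a)$, by Lemma \ref{support}(1). So there are at
most $\kappa$ simple modules.
\end{proof}

\section{Final remarks.}

The rings of Theorem \ref{main} are semihereditary on both sides,
being B\'ezout domains. A counterexample cannot be right hereditary,
because a right hereditary ring of finite right Goldie dimension is
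right noetherian \cite{S}. Nor can it be semilocal, by \cite{F2}.

Some room is left between Corollary \ref{faith} and Theorem \ref{PI}.
The proof of that theorem uses central elements to produce
endomorphisms, and we do not know whether a plentiful supply of
two-sided ideals would be enough. Recall that a ring is right fully
bounded if, in each prime factor ring, every essential right ideal
contains a non-zero ideal.

\begin{question}
Is every right fully bounded right CSI ring right noetherian?
\end{question}

Our construction also needs infinitely many auxiliary letters in order
to make finitely generated one-sided ideals principal. It does not
settle the following case.

\begin{question}
Is every finitely generated right CSI algebra over a field right
noetherian?
\end{question}

\end{document}
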